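# Antiorbital complexes of affine quivers in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig described the Fourier–Deligne transforms of the intersection complexes of all orbits of a cyclic quiver, in large characteristic and up to unspecified bijections. We describe these transforms for every affine quiver, every change of orientation and every characteristic. For cyclic quivers we determine all of Lusztig's bijections.

## 1. Introduction

**Known results.** Theorem 2.6 of [L] describes the Fourier transform of every orbital complex of an oriented cycle, using Kloosterman sheaves and representations of symmetric groups. It assumes that the characteristic is large, which Lusztig expected to be unnecessary. It matches orbits with local systems by bijections that are only shown to exist.

Most related work concerns nilpotent orbits or the canonical basis.

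- Leclerc, Thibon and Vasserot [LTV] computed the duality on aperiodic nilpotent orbits.
- Hennecart [H2] treats transforms of nilpotent orbits of cycles over $\mathbb C$, and [LTVX] treats nilpotent orbits in complex graded Lie algebras.
- Ma [Ma] relates periodic nilpotent orbits to Schur functions, in one proof by Fourier transform.
- The canonical basis sheaves of affine quivers are described in [L2, LL].

Among non-nilpotent orbits, those with scalar monodromy give matrix Kloosterman sums [EST, Z]. The primitive elements of affine Hall algebras were found in [H1, DL]. I know of no description of the transforms of all orbital complexes of an acyclic affine quiver.

**New results.** Theorem A extends Lusztig's theorem to all quivers of types $\tilde A,\tilde D,\tilde E$ and to the reversal of any set of arrows. It has no hypothesis on the characteristic. For cycles it is completely explicit. For acyclic quivers it is explicit in terms of the usual change of labels of the canonical basis, a bijection of finite sets in each dimension for which we give no closed formula.

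Theorem B is an exact formula that determines the Fourier transform on the whole Hall algebra of an affine quiver, over every finite field. We deduce Theorem A from it by letting $q\to\infty$.

## 2. The main theorem

Let $k=\overline{\mathbb F}_p$, with $p$ arbitrary. Let $\Gamma$ be a graph of type $\tilde A_{m-1}$ ($m\ge2$), $\tilde D$ or $\tilde E$, with minimal imaginary root $\delta$. Let $Q,Q'$ be two orientations of $\Gamma$. Primes indicate objects attached to $Q'$.

Let $E_\nu$ be the representation space of $Q$ of dimension $\nu$, with group $G_\nu$. Let $\mathcal F$ be the Fourier–Deligne transform in the arrows where $Q$ and $Q'$ differ, with kernel $\psi(\sum_a\operatorname{tr}x_ay_a)$. Stabilizers are connected, so the orbital complexes are the intersection complexes $\mathrm{IC}(M)$ of the orbit closures of modules $M$. Lusztig's antiorbital complexes are the $\mathcal F\,\mathrm{IC}(M)$ for $Q'=Q^{\rm op}$.

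### 2.1. Modules

We use the standard classification; see [DR, H1]. If $Q$ is acyclic, every module is a sum $P\oplus R\oplus I$ of a preprojective, a regular and a preinjective module. If $Q$ is an oriented cycle, we call all modules regular.

The regular modules form a direct sum of tubes $\mathcal T_x$, $x\in\mathbb P^1$. The tube $\mathcal T_x$ is equivalent to the category of nilpotent representations of an oriented cycle with $m_x$ vertices. We choose coordinates as follows.

*Types $\tilde D,\tilde E$.* Let $U=\{x:m_x=1\}$. Choose a sequence of reflections at sinks leading from $Q$ to $Q'$. Use the reflection functors to identify $\mathcal T_x$ with $\mathcal T'_x$. Put $d=0$ and $\epsilon=1$.

*Type $\tilde A$.* Choose a direction around $\Gamma$. Let $m_0$ and $m_\infty$ be the numbers of forward and backward arrows. If the backward arrows of a module are invertible, it has a forward monodromy $g$. For $x\in k$, the tube $\mathcal T_x$ consists of such modules with $g-x$ nilpotent. Define $\mathcal T_\infty$ as $\mathcal T_0$ for the opposite direction. A tube with $m_x=0$ is zero. Let $U=\mathbb G_m$.

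If $Q'$ is obtained by reversing $n_+$ forward and $n_-$ backward arrows, put
$$d=n_+-n_-,\qquad \epsilon=(-1)^{n_-}.$$
We choose the direction so that $d\ge0$. Then $m'_0=m_0-d$ and $m'_\infty=m_\infty+d$.

For a partition $\lambda$, let $R_x(\lambda)$ be the sum, over all parts of $\lambda$, of the $m_x$ indecomposables of $\mathcal T_x$ whose length is that part. It has dimension $|\lambda|\delta$. Write $R_x=R_x((1))$. A module is *aperiodic* if it has no nonzero summand $R_x(\lambda)$. Every module is uniquely
$$M=A\oplus\bigoplus_{x:\,m_x>0}R_x(\lambda_x),\qquad A\text{ aperiodic}.\tag{1}$$

We also need the crystal operators of an oriented cycle with at least two vertices and arrows $i\to i^+$. For a nilpotent module $M$, let $a_l(j)$ count its indecomposable summands with top $S_j$ and length at least $l$. Take the least $l\ge1$ minimizing $a_l(i^+)-a_l(i)$. To form $\tilde f_iM$, replace a summand with top $S_{i^+}$ and length $l-1$ by one with top $S_i$ and length $l$. If $l=1$, add $S_i$.

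### 2.2. Sheaves

Let $M$ be a module. Let $U_M$ be the set of $x\in U$ such that $M$ has no summand in $\mathcal T_x$. Take finitely many local systems $\mathcal L_j$ on $U$ and partitions $\mu_j$, and put $n=\sum|\mu_j|$.

For an $n$-element subset $D\subset U_M$, put $R_D=\bigoplus_{y\in D}R_y$. On the variety of these subsets, let $\mathcal E$ be the local system with stalks
$$\mathcal E_D=\bigoplus_{D=\sqcup D_j,\ |D_j|=|\mu_j|}\ \bigotimes_j\Big(\Pi_{\mu_j}(D_j)\otimes\bigotimes_{y\in D_j}\mathcal L_{j,y}\Big).$$
Here $\Pi_\mu(D)$ is the Specht module of the permutation group of $D$, and $\Pi_{(n)}$ is trivial. This is the construction of [L, 2.5].

The orbits of the modules $M\oplus R_D$ form an irreducible constructible set $S$. Pull $\mathcal E$ back to a dense smooth invariant open part of $S$. (The map to $D$ has constructible graph, so it is generically a morphism up to a power of Frobenius, which suffices.) Denote the resulting perverse intersection complex by
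$$\mathrm{IC}\big(M;(\mathcal L_j,\mu_j)_j\big).$$

Let $\mathcal B_Q$ be the set of pairs $b=(A,\mu)$, where $A$ is aperiodic and $\mu$ is a partition, required to be empty if $Q$ is an oriented cycle. Put $\dim b=\dim A+|\mu|\delta$ and $\mathrm{IC}(b)=\mathrm{IC}(A;(\overline{\mathbb Q}_\ell,\mu))$.

For $d>0$, let $\mathcal Kl_d$ be Deligne's Kloosterman sheaf on $\mathbb G_m$ [D, 7.8]. It is lisse of rank $d$ and pure of weight $d-1$. Its trace at $c$ is
$$(-1)^{d-1}\sum_{x_1\cdots x_d=c}\psi(x_1+\dots+x_d).$$
Put $\mathcal L_x=(y\mapsto\epsilon x/y)^*\mathcal Kl_d$ for $x\in k^*$, and $\mathcal L_0=\overline{\mathbb Q}_\ell$. Finally put
$$\Sigma=\begin{cases}\varnothing&\text{if }d=0,\\ k^*&\text{if }d>0\text{ and }Q'\text{ is acyclic},\\ k&\text{if }d>0\text{ and }Q'\text{ is an oriented cycle}.\end{cases}$$

### 2.3. Statement

**Theorem A.** *The following hold in every characteristic.*

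*(i) The $\mathrm{IC}(b)$, $b\in\mathcal B_Q$, are exactly the canonical basis sheaves of $Q$. Thus $\mathcal F\,\mathrm{IC}(b)=\mathrm{IC}(b^*)$, where $b^*\in\mathcal B_{Q'}$ labels the same canonical basis element. If $Q,Q'$ are opposite oriented cycles, then*
$$(\tilde f_{i_1}\cdots\tilde f_{i_s}0)^*=\tilde f'_{i_1}\cdots\tilde f'_{i_s}0.$$

*(ii) Let $M$ be any module, written as in (1), and let $(A,\varnothing)^*=(A',\mu')$. Then*
$$\boxed{\ \mathcal F\,\mathrm{IC}(M)\cong\mathrm{IC}\Big(A'\oplus\bigoplus_{x\notin\Sigma}R'_{\epsilon x}(\lambda_x)\ ;\ (\overline{\mathbb Q}_\ell,\mu'),\ (\mathcal L_x,\lambda_x^t)_{x\in\Sigma}\Big)\ }$$
*where $\lambda^t$ is the transposed partition. In particular the local system on the right is irreducible.*

Apart from the question of characteristic, (i) is due to [L2, LL, LTV]. We prove it because this is where [L] needs $p$ large. Part (ii) is the main result.

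For opposite cycles we have $d=m$, $\epsilon=1$ and $\Sigma=k$. So **[L, Theorem 2.6] holds for all $p$**, including $p\mid m$. Lusztig labels the trivial representation by $(1^n)$. With that convention his bijections $\Phi_{n,\lambda}$ are identities, and his $\Psi$ sends $A\oplus R_0(\lambda)$ to $(A^*,\lambda)$. The classical one-loop case is covered by the same proof of (ii), with $A=0$.

**Corollary.** *The complex $\mathcal F\,\mathrm{IC}(M)$ is orbital if and only if $\mu'=\varnothing$ and $\lambda_x=\varnothing$ for all $x\in\Sigma$. Some $E_\nu$ carries infinitely many biorbital complexes if and only if $\Gamma$ has type $\tilde D$ or $\tilde E$, or has type $\tilde A$ with $m_0=m_\infty$.*

*Proof.* The set $S$ of §2.2 has a dense orbit exactly when $n=0$. For $Q'=Q^{\rm op}$ in type $\tilde A$, we have $d=m_0-m_\infty$. If $d=0$, all $\mathrm{IC}(R_x)$ are biorbital. If $d>0$, only $A,\lambda_0,\lambda_\infty$ can vary, giving finitely many choices in each dimension. ∎

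For example, take $m_0=2$, $m_\infty=1$, $Q'=Q^{\rm op}$ and $M=R_c$ with $c\in k^*$. The orbit closure is $\{x_1x_2=cx_3\}$. Its transform is generically the Artin–Schreier sheaf of $-cy_1y_2/y_3$, as the theorem predicts with $d=1$ and $\epsilon=-1$.

## 3. Primitive elements of Hall algebras

This section collects known results [SV, Hu, H1, DL] in the normalization we need. Fix $\overline{\mathbb Q}_\ell\cong\mathbb C$ and work over $\mathbb F_q$. Tubes are now indexed by closed points $x$, and $\mathcal T_x$ is a tube over $\mathbb F_{q^{\deg x}}$.

The Hall algebra $H$ consists of finitely supported functions on isomorphism classes of modules. For $f,g$ of degrees $\alpha,\beta$, put
$$(fg)(M)=q^{\chi(\alpha,\beta)/2}\sum_{N\subset M}f(M/N)g(N),\qquad \langle f,g\rangle=\sum_M\frac{f(M)\overline{g(M)}}{|\operatorname{Aut}M|}.$$
Here $\chi$ is the Euler form, and $(\ ,\ )$ will denote its symmetrization. Put $\int f=\sum_M f(M)/|\operatorname{Aut}M|$.

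The vectors $u_M=|\operatorname{Aut}M|^{1/2}1_M$ are an orthonormal basis. The standard vanishing of Hom and Ext gives
$$u_Pu_Ru_I=u_{P\oplus R\oplus I},\qquad u_{R_1}u_{R_2}=u_{R_1\oplus R_2},\tag{2}$$
where $R_1,R_2$ are regular modules with no tube in common.

The normalized Fourier transform $\mathcal F:H\to H'$ is a unitary algebra isomorphism fixing each $u_i=u_{S_i}$; see [SV] or [L1, §10.2]. It is also a unitary algebra automorphism for the one-loop quiver [L, 2.7].

The regular modules and the tubes have Hall algebras $H^{\rm reg}=\bigotimes_xH(\mathcal T_x)\subset H$. In any one of these algebras, a homogeneous element $z$ of positive degree is *primitive* if it is orthogonal to all products of two elements of positive degree. By Riedtmann's formula, this means that
$$\sum_{e\in\operatorname{Ext}^1(M,N)}z(\text{middle term of }e)=0\tag{3}$$
for all nonzero $M,N$ in the category. Primitive elements generate the algebra.

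For primitive $z$, let $\partial_z$ be the adjoint of left multiplication by $z$. Green's formula gives
$$\partial_z(fg)=\partial_z(f)g+q^{(\deg z,\deg f)/2}f\,\partial_z(g).\tag{4}$$

Let $\mathcal P_r$ be the space of primitive elements of degree $r\delta$, and put $\mathcal P=\bigoplus_r\mathcal P_r$. Let $C$ be the subalgebra generated by the primitive elements of all other degrees.

**Lemma 1.** *In each of these Hall algebras:*

*(a) Every $z\in\mathcal P_r$ is central. On degree $\nu$, multiplication by $z$ has norm at most $c_\nu\|z\|$, with $c_\nu$ independent of $q$.*

*(b) Multiplication $C\otimes\operatorname{Sym}\mathcal P\to H$ is unitary, where $\operatorname{Sym}\mathcal P$ has the inner product given by permanents. In particular $C=(\mathcal PH)^\perp$.*

*For the full Hall algebra, $C$ is generated by the $u_i$.*

*Proof.* For orthogonal primitive elements $z,w$, formula (4) gives
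$$\|zw-wz\|^2=2\big(1-q^{(\deg z,\deg w)/2}\big)\|z\|^2\|w\|^2.$$
Since $(\delta,\cdot)=0$, elements of $\mathcal P$ are central. Taking $w=u_i$ in the full algebra, we see that a primitive element whose degree $\nu$ is not a simple root has $(\nu,\nu)\le0$. Hence $\nu\in\mathbb N\delta$.

For $z\in\mathcal P_r$, formula (4) gives $\|zf\|^2=\|z\|^2\|f\|^2+\|\partial_zf\|^2$. The bound in (a) follows by induction on the degree. Finally, $\partial_z$ is a derivation that kills $C$ and sends $w\in\mathcal P$ to $\langle w,z\rangle$. This proves (b). ∎

From now on $C$ and $\mathcal P$ refer to the full algebra, and $\mathcal P^{\rm reg}$ refers to $H^{\rm reg}$.

Let $\mathcal T$ be a tube of rank $m$ over $\mathbb F_q$. Put
$$c_n=\sum_M(-1)^{n+\dim\operatorname{End}M}|\operatorname{Aut}M|\,1_M,$$
summed over $M\in\mathcal T$ of dimension $n\delta$ with multiplicity-free socle. We use the theorem of Schiffmann and Hubery ([Hu]; [S, Propositions 3.25–3.26]):

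- The $c_n$ are central and algebraically independent.
- They generate $H(\mathcal T)$, together with the simple objects if $m\ge2$.
- The adjoint of multiplication sends $c_n$ to $\sum_j c_j\otimes c_{n-j}$.

Define $\pi_n$ by $\sum c_nt^n=\exp\sum\pi_nt^n/n$. Then $\pi_n$ spans the primitive elements of $H(\mathcal T)$ of degree $n\delta$. If $m=1$, its value on a nilpotent matrix with $l$ Jordan blocks is
$$(q^n-1)\prod_{i=1}^{l-1}(1-q^i)\tag{5}$$
by [M, III (2.10) and III.7, Example 2].

**Lemma 2.** *Identify the modules of $\mathcal T$ on which all arrows except a given one are invertible with nilpotent matrices. On these modules, $\pi_n$ is given by (5). Moreover $\int\pi_n=1$.*

*Proof.* This class of modules is closed under submodules and quotients with dimension in $\mathbb N\delta$. So restriction to it is multiplicative in these degrees. Restriction sends $c_n$ to the corresponding element for $m=1$, and hence does the same for $\pi_n$.

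Let $i$ be the head of the given arrow. In dimension $n\delta$, our class consists of the modules generated at $i$. Every module has a unique submodule that is generated at $i$ and has quotient vanishing at $i$. So the constant function $1$ is the indicator of our class plus a combination of products. This reduces the integral to $m=1$. There $\int$ is multiplicative by Riedtmann's formula, and $\int c_n=1$. Hence $\int\pi_n=1$. ∎

For $\xi\in\mathbb P^1(\mathbb F_{q^r})$ above a closed point $x$, let $\pi_{\xi,r}$ be the element $\pi_{r/\deg x}$ of $H(\mathcal T_x)$. It is zero if $m_x=0$. For a function $\varphi$ on $\mathbb P^1(\mathbb F_{q^r})$, put
$$z_r(\varphi)=\sum_\xi\varphi(\xi)\,\pi_{\xi,r}.$$
These elements exhaust $\mathcal P_r^{\rm reg}$, and it suffices to use Frobenius-invariant $\varphi$.

We also need a count. Let $\Gamma$ have $s$ vertices, and put $e=\sum_{m_x>0}(m_x-1)$. Then $e=s-2$ for acyclic $Q$, and $e=s-1$ for an oriented cycle. Aperiodic modules have generating series
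$$\prod_{\alpha>0\text{ real}}(1-t^\alpha)^{-1}\prod_{r\ge1}(1-t^{r\delta})^{-e}.$$
The imaginary roots of the Kac–Moody algebra of $\Gamma$ have multiplicity $s-1$. With the Ringel–Green theorem [S, Theorem 3.16], this gives
$$\#\{b\in\mathcal B_Q:\dim b=\nu\}=\dim U(\mathfrak n^+)_\nu=\dim C_\nu.\tag{6}$$

**Lemma 3** ([H1, DL]). *The map $z_r$ identifies the Frobenius-invariant functions of sum zero with $\mathcal P_r$.*

*Proof.* For an oriented cycle, $H=H^{\rm reg}$, and the sum condition only fixes the value at the zero tube.

Let $Q$ be acyclic. If $M$ is nonregular of dimension $r\delta$, then $u_M$ is a product by (2). So $\mathcal P_r\subset\mathcal P^{\rm reg}_r$. The constant function is proportional to a product of functions supported at single vertices, so $\int$ vanishes on $\mathcal P_r$. By Lemma 2, $\int z_r(\varphi)=\sum\varphi$.

Now compute the Hilbert series of $H$ in two ways: from (1), and from Lemma 1(b) and (6). The comparison gives $\dim\mathcal P_r=\dim\mathcal P_r^{\rm reg}-1$. ∎

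## 4. The Fourier transform of primitive elements

Put $\psi_r=\psi\circ\operatorname{Tr}_{\mathbb F_{q^r}/\mathbb F_q}$. For $\varphi$ of sum zero on $\mathbb P^1(\mathbb F_{q^r})$, define
$$T\varphi(y)=-q^{-r/2}\sum_{\xi\in\mathbb F_{q^r}}\varphi(\xi)\psi_r(\xi/y)\quad(y\ne0),\qquad T\varphi(0)=q^{r/2}\varphi(0).$$
Here $\xi/\infty=0$, so $T\varphi(\infty)=q^{-r/2}\varphi(\infty)$. The operator $T$ is invertible on functions of sum zero, and it commutes with scalings. Put $\varphi^\epsilon(\xi)=\varphi(\epsilon\xi)$.

**Theorem B.** *For every $q$, every $r$, and every Frobenius-invariant $\varphi$ of sum zero,*
$$\mathcal Fz_r(\varphi)=(-1)^{rd}\,z'_r(T^d\varphi^\epsilon).$$
*In types $\tilde D,\tilde E$ this reads $\mathcal Fz_r(\varphi)=z'_r(\varphi)$.*

By Lemma 1, this formula and $\mathcal Fu_i=u_i$ determine $\mathcal F$ on all of $H$.

### 4.1. Proof in types $\tilde D,\tilde E$

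Transforming an arrow twice changes its sign. On a tree, sign changes are absorbed by $G_\nu$. So it suffices to treat the reflection at one sink $i$.

Let $z\in\mathcal P_r$, and fix all arrows not ending at $i$. Put $n=\dim V_i$ and $W=\bigoplus_{j\to i}V_j$. Then $\dim W=2n$, because $\delta$ lies in the radical of $(\ ,\ )$.

Regard $z$ as a function of $x\in\operatorname{Hom}(W,V_i)$. It is supported on regular modules, so it vanishes unless $x$ is surjective. For surjective $x$, write $z(x)=g(\ker x)$, where $g$ is a function on the $n$-dimensional subspaces $K\subset W$.

Let $B\subset W$ have dimension $n+1$. Let $M$ be the module with the map $W\to W/B$ at $i$. Then $\operatorname{Ext}^1(M,S_i)=B^*$, and (3) gives
$$\sum_{K\subset B}g(K)=0.$$
By double counting, the same holds whenever $\dim B>n$. Therefore, on all of $\operatorname{Hom}(W,V_i)$,
$$z=\sum_Kg(K)\,1_{\operatorname{Hom}(W/K,V_i)}.$$
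The subspace $\operatorname{Hom}(W/K,V_i)$ has half the total dimension, and its annihilator is $\operatorname{Hom}(V_i,K)$. Hence
$$\mathcal Fz=\sum_Kg(K)\,1_{\operatorname{Hom}(V_i,K)}.$$
At an injective map $y$, this equals $g(\operatorname{im}y)$.

Thus $\mathcal Fz(\sigma R)=z(R)$ for regular $R$, where $\sigma$ is the reflection functor. Since $\mathcal Fz$ is primitive, it vanishes on nonregular modules. Finally, $\sigma$ is an equivalence on each tube, so it takes $\pi_{\xi,r}$ to $\pi'_{\xi,r}$. ∎

### 4.2. Proof in type $\tilde A$

For a function $\varphi$ on $\mathbb F_{q^r}$, let $J(\varphi)$ be the function $z_r(\varphi)$ for the one-loop quiver. It is a function on $\mathfrak{gl}_r(\mathbb F_q)$. Put $\hat\varphi(\eta)=q^{-r/2}\sum_\xi\varphi(\xi)\psi_r(\xi\eta)$. Then
$$\mathcal FJ(\varphi)=(-1)^{r-1}J(\hat\varphi).\tag{7}$$
This is a case of the commutation of Fourier transform with Deligne–Lusztig induction [Le]. Here is a derivation valid for every $q$.

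Let $\theta$ be a character of $\mathbb F_{q^r}^*$, extended by zero. By (5) and Green's character formula, $J(\theta)$ is $q^r-1$ times the Deligne–Lusztig character $R^\theta$ of the Coxeter torus, extended by zero. Kondo's formula [Ko], with the Hasse–Davenport relation, says that $\sum_{g\in GL_r}\psi(\operatorname{tr}g)\,g$ acts on each constituent of $R^\theta$ by
$$(-1)^{r-1}q^{r(r-1)/2}\sum_\xi\theta(\xi)\psi_r(\xi).$$
This gives (7) for $\theta$ at invertible matrices. At $0$, both sides equal $q^{-r^2/2}|GL_r(\mathbb F_q)|\sum\theta$, by Lemma 2. Both sides are primitive, so these values determine them.

The function $1_{\{0\}}$ is a translate of $1_{\{1\}}$, which is a combination of characters $\theta$. This translation multiplies both sides of (7), evaluated at $Y$, by $\psi(-\operatorname{tr}Y)$. So (7) holds for all $\varphi$.

Now reverse one forward arrow of $Q$. By Lemma 3, $\mathcal Fz_r(\varphi)=z'_r(\varphi')$ for an invariant $\varphi'$ of sum zero. Set all the other arrows equal to the identity. This restriction commutes with the transform in the remaining arrow.

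By Lemma 2, $z_r(\varphi)$ restricts to $J(\varphi|_{\mathbb F_{q^r}})$, and $z'_r(\varphi')$ restricts to $J(\eta\mapsto\varphi'(1/\eta))$. So (7) gives $\varphi'=(-1)^rT\varphi$ away from $0$. The sum condition gives the same at $0$.

Transforming an arrow twice changes the sign of the monodromy. So reversing a backward arrow acts by $(-1)^rT^{-1}$ composed with $\xi\mapsto-\xi$. Composing these single reversals proves the theorem. ∎

## 5. Trace functions for large $q$

Fix a field $\mathbb F_{q_0}$ over which the finitely many objects under consideration are defined. Let $q\to\infty$ through powers of $q_0$, extending $\psi$ by the trace. The characteristic stays fixed.

For bounded families in a fixed degree, write $f\approx g$ if $\|f-g\|\to0$. Write $f\sim g$ if $f\approx c_qg$ for scalars with $|c_q|=1$.

Lemma 1(a) gives the following **substitution rule**, in $H$ and also in $H^{\rm reg}$. In a product of a bounded element with a fixed polynomial in bounded primitive elements of degrees in $\mathbb N\delta$, we may replace each of these elements by an $\approx$-equivalent one of the same kind. Also, $g\mapsto u_Pgu_I$ is an isometry on $H^{\rm reg}$, by (2).

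For a sequence $p=(p_r)$, let $s_\lambda(p)$ be the Schur function with power sums $p_r$.

**Lemma 4.** *In a tube of rank $m$ over $\mathbb F_q$, put $p_r=q^{-rm/2}\pi_r$. Then $\|p_r\|^2\to r$. For aperiodic $N$,*
$$u_N\,s_\lambda(p)\sim u_{N\oplus R(\lambda)}.$$
*Moreover, if $N=\tilde f_{i_1}\cdots\tilde f_{i_s}0$, then $u_N\approx\tilde u_N:=\tilde f_{i_1}\cdots\tilde f_{i_s}1$, and $\tilde u_N$ lies in the subalgebra generated by the simple objects.*

*Proof.* Suppose first that $m\ge2$. Every element of $H(\mathcal T)$ is uniquely $\sum_n\theta_i^{(n)}g_n$, where $\theta_i^{(n)}=q^{n^2/2}1_{S_i^{\oplus n}}$ and $\partial_{u_i}g_n=0$. Kashiwara's operator $\tilde f_i$ sends this element to $\sum_n\theta_i^{(n+1)}g_n$. It commutes with multiplication by the $p_r$, and it preserves the subalgebra generated by the simple objects.

By [LTV, Theorem 4.1], evaluated at $v=q^{-1/2}\to0$,
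$$\tilde f_iu_M\approx u_{\tilde f_iM},$$
with $\tilde f_iM$ as in §2.1. The modules obtained from $0$ by these operators are exactly the aperiodic ones [LTV, §4]. This gives the last assertion.

Adding $R(\lambda)$ does not change the numbers $a_l(i^+)-a_l(i)$. Hence
$$\tilde f_i(N\oplus R(\lambda))=\tilde f_iN\oplus R(\lambda).\tag{8}$$
So if $N\ne0$, then $u_{N\oplus R(\lambda)}$ is asymptotic to an element of some $u_iH(\mathcal T)$. By (4), polynomials in the $p_r$ are orthogonal to these subspaces. Thus any unit vector of $\mathbb C[p_1,p_2,\dots]$ of fixed degree is asymptotically in the span of the $u_{R(\kappa)}$. This is trivially true for $m=1$ as well. From now on $m\ge1$ is arbitrary.

The complete symmetric function $h_n(p)$ equals $q^{-nm/2}c_n$. The only module $R(\kappa)$ in its support is $R((n))$, whose endomorphism algebra has dimension $nm$. Hence $\|h_n(p)\|\to1$. Lemma 1(b) gives
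$$\sum_n\|h_n(p)\|^2t^n=\exp\sum_r\|p_r\|^2t^r/r^2.$$
So $\|p_r\|^2\to r$, and the $s_\lambda(p)$ are asymptotically orthonormal.

Let $\tau$ be the sum of the arrows. On a module of dimension $n\delta$ with multiplicity-free socle, $\dim\ker\tau^l\le m\min(l,n)$. This dimension is subadditive in extensions. Thus $h_\mu(p)$ can be nonzero at $R(\kappa)$ only if
$$\sum_j\min(l,\kappa_j)\le\sum_j\min(l,\mu_j)\quad\text{for all }l,$$
that is, only if $\kappa\ge\mu$ in dominance order.

Since $s_\lambda$ is a combination of the $h_\mu$ with $\mu\ge\lambda$, the matrix $\langle s_\lambda(p),u_{R(\kappa)}\rangle$ is triangular. Each of its limit points is unitary, hence diagonal. This proves $s_\lambda(p)\sim u_{R(\lambda)}$. For general $N$, apply $\tilde f_{i_1}\cdots\tilde f_{i_s}$ and use (8). ∎

An exact form of the case $N=0$ is proved in [Ma].

Applying Lemma 4 to all tubes gives, uniformly in Frobenius-invariant $\varphi$,
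$$\|z_r(\varphi)\|^2=(r+o(1))\sum_{\xi:\,m_\xi>0}q^{rm_\xi}|\varphi(\xi)|^2.\tag{9}$$

For a rational point $x$ with $m_x>0$, and a local system $\mathcal L$ on $U$ that is pure of weight $0$, put
$$p_r[x]=q^{-rm_x/2}z_r(1_{\{x\}}),\qquad p_r[\mathcal L]=q^{-r}z_r(t_{\mathcal L}).$$
Here $t_{\mathcal L}$ is the trace function on $U(\mathbb F_{q^r})$, extended by zero. By (9), these are bounded elements of $\mathcal P_r^{\rm reg}$. Write $s_\lambda[x]$ and $s_\lambda[\mathcal L]$ for the corresponding Schur functions.

We twist all our pure local systems and perverse sheaves to weight $0$. For an equivariant perverse sheaf $K$ on $E_\nu$ with trace function $t_K$, put $f_K=|G_\nu(\mathbb F_q)|^{1/2}t_K$. Then $\langle f_K,f_L\rangle=\sum_{E_\nu(\mathbb F_q)}t_K\overline{t_L}$.

We use the standard consequences of Deligne's theory of weights [Ka, §1.7], for $K,L$ perverse and pure of weight $0$:

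- **(O1)** $K$ is geometrically simple if and only if $\|f_K\|\to1$.
- **(O2)** If $K,L$ are geometrically simple and not geometrically isomorphic, then $\langle f_K,f_L\rangle\to0$.
- **(O3)** If $K$ is the intersection complex of a local system on $S$, then $f_K\approx f_K1_S$.

The Fourier–Deligne transform preserves simplicity and purity [KL], and $f_{\mathcal FK}=\pm\mathcal Ff_K$.

**Lemma 5.** *Write $M$ as in (1), with $A=P\oplus N\oplus I$ and $N$ regular. Let $K=\mathrm{IC}(M;(\mathcal L_j,\mu_j)_j)$, with each $\mathcal L_j$ pure of weight $0$. Then*
$$f_K\sim u_P\Big(u_N\prod_xs_{\lambda_x}[x]\prod_js_{\mu_j}[\mathcal L_j]\Big)u_I.$$

*Proof.* Use the notation of §2.2. The number $e=\dim\operatorname{End}(M\oplus R_D)$ is independent of $D$. We have
$$\dim S=\dim G_\nu-e+n,\qquad |\operatorname{Aut}(M\oplus R_D)|=q^e(1+O(q^{-1})).$$
So (O3) gives
$$f_K\sim q^{-n/2}\sum_Dt_{\mathcal E}(D)\,u_{M\oplus R_D},\tag{10}$$
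where $D$ runs over the reduced effective $\mathbb F_q$-divisors of degree $n$ on $U_M$. Shrinking $S$ removes only $O(q^{n-1})$ terms, which does not affect (10).

By (9), we may discard from $p_r[\mathcal L]$ the points of degree less than $r$ and the points outside $U_M$. For a closed point $y\in U$ of degree $r$, the element $\pi_1$ of $H(\mathcal T_y)$ is $(q^r-1)^{1/2}u_{R_y}$. Hence
$$p_r[\mathcal L]\approx r\,q^{-r/2}\sum_{y\in U_M,\ \deg y=r}t_{\mathcal L}(y)\,u_{R_y}.\tag{11}$$

Substitute (11) into $\prod_js_{\mu_j}[\mathcal L_j]$ and expand in monomials in the $u_{R_y}$. These monomials are indexed by effective divisors of degree $n$. They are orthogonal, they have bounded norms, and their coefficients are $O(q^{-n/2})$. There are $O(q^{n-1})$ nonreduced divisors, so those terms are negligible.

For reduced $D$, Frobenius' formula $s_\mu=\sum_\rho\chi^\mu(\rho)p_\rho/z_\rho$ shows that the coefficient of $u_{R_D}$ is
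$$q^{-n/2}\sum_{D=\sqcup D_j}\ \prod_j\Big(\chi^{\mu_j}(\mathrm{Frob}\,|\,D_j)\prod_{y\in D_j}t_{\mathcal L_j}(y)\Big)=q^{-n/2}t_{\mathcal E}(D).$$
Here the $D_j$ are defined over $\mathbb F_q$ and have degrees $|\mu_j|$, and $y$ runs over closed points.

By Lemma 4, $u_N\prod_xs_{\lambda_x}[x]\sim u_R$, where $R$ is the regular part of $M$. Now multiply, using (2) and the substitution rule, and compare with (10). ∎

## 6. Proof of Theorem A

### Part (i)

The canonical basis sheaves are the simple perverse summands, up to shift, of the direct images of constant sheaves from the varieties of modules with a composition series with factors $S_i$. In every characteristic there are $\dim U(\mathfrak n^+)_\nu$ of them on $E_\nu$, and $\mathcal F$ matches those of $Q$ with those of $Q'$ [L1, §10.2, Theorems 13.2.11 and 33.1.3].

For $b=(P\oplus N\oplus I,\mu)$, we construct $g_b\in C$ with $f_{\mathrm{IC}(b)}\sim g_b$. If $Q$ is an oriented cycle, take $g_b=\tilde u_N$, as in Lemma 4.

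Let $Q$ be acyclic. Define $w_r\in\mathcal P^{\rm reg}_r$ by $\langle z,w_r\rangle=r\int z$ for all $z\in\mathcal P_r^{\rm reg}$. By Lemma 3, $w_r\perp\mathcal P_r$. By Lemmas 2 and 4, $w_r=z_r(\varphi)$ with $\varphi(\xi)=(1+o(1))q^{-rm_\xi}$. So (9) gives
$$w_r\approx p_r[\overline{\mathbb Q}_\ell],\qquad \|w_r\|^2\to r.$$

Define $\tilde u_N$ tube by tube, and put
$$g_b=u_P\big(\tilde u_N\,s_\mu(w)\big)u_I.$$
Lemma 5 gives $f_{\mathrm{IC}(b)}\sim g_b$.

By centrality, $\mathcal PH$ is spanned by the elements $u_{P_1}(zu_R)u_{I_1}$ with $z\in\mathcal P$. In $H^{\rm reg}$, the derivation $\partial_z$ kills $\tilde u_N$ and all $w_r$. So (2) shows that $g_b\perp\mathcal PH$. By Lemma 1(b), $g_b\in C$.

In both cases the $g_b$ are asymptotically orthonormal, by (2) and Lemma 1(b) for $H^{\rm reg}$. So the $\mathrm{IC}(b)$ are simple and pairwise nonisomorphic.

Monomials in the $u_i$ are proportional to trace functions of the direct images above. After enlarging $q_0$, the space $C_\nu$ therefore lies in the span of the $f_K$, where $K$ runs over the finitely many canonical basis sheaves on $E_\nu$. By (O1) and (O2), each $\mathrm{IC}(b)$ is one of these sheaves. By (6), all of them occur.

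For opposite cycles, $\mathcal F:C\to C'$ commutes with Kashiwara's operators. So it sends $\tilde f_{i_1}\cdots\tilde f_{i_s}1$ to $\tilde f'_{i_1}\cdots\tilde f'_{i_s}1$. Lemma 4 and (O2) now give the rule for $b^*$.

### Part (ii)

For a rational point $x$, put
$$\varphi_x=q^{-rm_x/2}\Big(1_{\{x\}}-\frac{1_U}{|U(\mathbb F_{q^r})|}\Big),\qquad \zeta_{x,r}=z_r(\varphi_x).$$
By Lemma 3, $\zeta_{x,r}\in\mathcal P_r$. If $m_x>0$, then $\zeta_{x,r}\approx p_r[x]$ by (9). We claim that, for $m_x>0$,
$$(-1)^{rd}\,\mathcal F\zeta_{x,r}\approx\begin{cases}p'_r[\epsilon x]&\text{if }x\notin\Sigma,\\ -p'_r[\mathcal L_x]&\text{if }x\in\Sigma.\end{cases}\tag{12}$$
By Theorem B, the left side is $z'_r(T^d\varphi_{\epsilon x})$. There are three cases.

*Case $d=0$.* We have $\varphi_{\epsilon x}=\varphi'_{\epsilon x}$, so (12) is immediate.

*Case $d>0$ and $x\in k^*$.* The operator $T$ preserves the functions of sum zero supported on $\mathbb G_m$. On them it acts by multiplicative convolution. Iterating, and recalling that $\mathcal L_x$ is twisted to weight $0$, we get
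$$T^d\varphi_{\epsilon x}=-q^{-r}t_{\mathcal L_x}-\frac{q^{-r(d+1)/2}}{q^r-1}\,1_U.$$
The second term is negligible by (9).

*Case $d>0$ and $x\in\{0,\infty\}$.* A function of sum zero that is constant on $U$ is determined by its values at $0$ and $\infty$. The operator $T$ preserves these functions, and multiplies the two values by $q^{r/2}$ and $q^{-r/2}$ respectively. Since $m'_0=m_0-d$ and $m'_\infty=m_\infty+d$, we get $T^d\varphi_x=\varphi'_x$.

If $m'_x>0$, then $z'_r(\varphi'_x)\approx p'_r[x]$. Otherwise $x=0\in\Sigma$, and
$$z'_r(\varphi'_0)=-\frac{z'_r(1_U)}{q^r-1}\approx-p'_r[\overline{\mathbb Q}_\ell].$$
This proves (12).

Now put $Z=\prod_xs_{\lambda_x}(\zeta_x)$ and $b=(A,\varnothing)$. The element $Z$ is central in $H$, and multiplication by it is bounded in each degree. Lemma 5 gives
$$f_{\mathrm{IC}(M)}\sim u_P(u_NZ)u_I=u_AZ\sim f_{\mathrm{IC}(b)}Z.$$
Apply the unitary algebra isomorphism $\mathcal F$, and write $A'=P'\oplus N'\oplus I'$. Part (i), Lemma 5 and the centrality of $\mathcal FZ$ give
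$$f_{\mathcal F\mathrm{IC}(M)}\sim f_{\mathrm{IC}(b^*)}\,\mathcal FZ\sim u_{P'}\big(u_{N'}\,s_{\mu'}[\overline{\mathbb Q}_\ell]\,\mathcal FZ\big)u_{I'}.$$

Substitute (12) in the middle factor. The signs $(-1)^{rd}$ change a Schur function only by a sign, and $s_\lambda(-p)=(-1)^{|\lambda|}s_{\lambda^t}(p)$. Therefore
$$f_{\mathcal F\mathrm{IC}(M)}\sim u_{P'}\Big(u_{N'}\prod_{x\notin\Sigma}s_{\lambda_x}[\epsilon x]\cdot s_{\mu'}[\overline{\mathbb Q}_\ell]\prod_{x\in\Sigma}s_{\lambda_x^t}[\mathcal L_x]\Big)u_{I'}.$$

By Lemma 5 for $Q'$, the right side is $\sim f_K$, where $K$ is the complex on the right of Theorem A(ii). Since $\mathcal F\,\mathrm{IC}(M)$ is simple, $\|f_K\|\to1$. So $K$ is simple by (O1), and $K\cong\mathcal F\,\mathrm{IC}(M)$ by (O2). ∎
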